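\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Unique and Stable Determination of a Nonlinearity in a Parabolic Equation from One Remote Boundary Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the reaction term $F(u)$ in a semilinear parabolic equation with variable coefficients, when one part of the boundary is heated once and the flux is recorded on another, arbitrarily small, part. Existing results for such data assume that the difference of two nonlinearities changes sign finitely many times. We remove this assumption for a time-independent boundary temperature switched on at $t=0$. Under a visibility condition, which is automatic for the Laplacian in a ball and can be met for every measurement set, the flux over an arbitrarily short time determines any Lipschitz nonlinearity that is smooth near zero, on the whole range of the boundary temperature. We also prove logarithmic stability estimates that do not involve sign changes, and show that no excitation supported away from the measurement set can give better than logarithmic stability. The proof uses a Carleman estimate to carry the data into the initial boundary layer, where the problem reduces to a Volterra equation.
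\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with smooth boundary, and let $T>0$. Let $A=(a_{ij})$ be a symmetric positive definite matrix field and $B$ a vector field, both smooth on $\overline\Omega\times[0,T]$. We are concerned with the problem
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
\partial_tu-\nabla\cdot(A\nabla u)+B\cdot\nabla u+F(u)&=0&&\text{in }Q:=\Omega\times(0,T),\\
u&=h&&\text{on }\Sigma:=\partial\Omega\times(0,T),\\
u(\cdot,0)&=0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The inverse problem is to find $F$ from the flux $\partial_{\nu_A}u=A\nabla u\cdot\nu$ on $S\times(0,T)$ produced by one excitation $h$. Here $\nu$ is the outward unit normal and $S\subset\partial\Omega$ is open. Our main interest is in \emph{remote} measurements, for which $h$ vanishes on $S$. In heat conduction or chemical kinetics, this means identifying the reaction law in one experiment, with a sensor placed away from the heater.

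Recovering $F$ from one experiment is a classical problem. Uniqueness was obtained by monotonicity and maximum principle arguments in \cite{DR,CZ}, and fixed point methods were developed in \cite{PR,PR2}. Carleman estimates were applied in \cite{Kl,EEK} under \textit{a priori} conditions on the solutions. H\"older stability from the flux on the whole boundary was proved in \cite{COY}. Linearization gives more general nonlinearities \cite{Is,KU,KLL}, but needs infinitely many experiments. One random experiment suffices in several related problems when the unknown lies in a finite-dimensional class \cite{ASS}.

The closest work is that of Choy, Deng, Jin and Kian \cite{CDJK}, who allow an arbitrary open set $S$; see \cite{KLWZ} for an elliptic counterpart. They use an excitation $\varphi(t)g(x)$ with a smooth increasing ramp $\varphi$, and prove that equal fluxes force $F_1=F_2$ \emph{unless $F_2-F_1$ changes sign infinitely often}. If there are at most $N$ sign changes, they obtain H\"older stability, with exponent $(d+3)^{-(N+1)}$ for remote data. The hypothesis concerns the difference of the two unknowns. No finite bound on derivatives implies it, and neither does $\mathcal C^\infty$ regularity. Two questions therefore remain. Can one remote measurement determine a general smooth nonlinearity? If so, how stable is the problem?

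The purpose of this work is to answer both questions. We replace the ramp by a step, that is, a time-independent boundary temperature $g$ applied from $t=0$. Under a visibility condition on $g$, we prove uniqueness with no assumption on sign changes, analyticity or monotonicity (Theorem \ref{thm:uniq}). We then prove logarithmic stability estimates (Theorem \ref{thm:stab}), and show that a logarithmic modulus is the best possible for every remote excitation (Theorem \ref{thm:opt}).

Section \ref{sec:main} contains the statements. Section \ref{sec:prelim} gives the boundary layer and Carleman estimates. Uniqueness is proved in Section \ref{sec:uniq}, stability in Section \ref{sec:stab}, and optimality in Section \ref{sec:opt}. Constants $C,c>0$ may vary between occurrences. They depend on the nonlinearities only through the stated \textit{a priori} bounds.

\section{Main results and discussions}\label{sec:main}
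For $M>0$, let $\mathcal F_M$ be the set of functions $F:\R\to\R$ with $F(0)=0$ and Lipschitz constant at most $M$. The excitation $h\in\mathcal C^\infty(\partial\Omega\times[0,T])$ is nonnegative, but need not vanish at $t=0$. Let $U$ be the bounded solution of \eqref{IBVP} with $F=0$; it is smooth for $t>0$. For $F\in\mathcal F_M$, a contraction argument and \cite[Chapter IV, Theorem 9.1]{LSU} give a unique solution $u$ with $u-U\in W^{2,1}_r(Q)$ for all $r<\infty$. Given $F_1,F_2\in\mathcal F_M$, with solutions $u_1,u_2$, we set
\[
\mu=\sup_{S\times(0,T)}|\partial_{\nu_A}u_1-\partial_{\nu_A}u_2|<\infty.
\]

We fix $R>0$, a non-empty open set $S_0\subset S$, and $g\in\mathcal C^\infty(\partial\Omega)$ with
\begin{equation}\label{g}
g(\partial\Omega)=[0,R],\qquad g=0\ \text{on }S_0.
\end{equation}
The choice $S_0=S$ is allowed. Throughout, $p$ is an integer that depends only on $\Omega,T,A,B,S_0$ and is fixed in the proofs. Let $d_A(x,y)$ be the infimum of the lengths, in the metric $A(\cdot,0)^{-1}$, of paths in $\overline\Omega$ from $x$ to $y$. The visibility condition says that the cold edge of the heater is seen first:
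\begin{equation}\label{V}
\begin{gathered}
\text{there is $x_0\in S$ such that $g$ vanishes at every point of $\supp g$}\\
\text{that is nearest to $x_0$ for the distance $d_A$.}
\end{gathered}
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm:uniq}
Let $h(x,t)=g(x)$, where $g$ satisfies \eqref{g} and \eqref{V}. Let $F_1,F_2\in\mathcal F_M$ be of class $\mathcal C^\infty$, or just $\mathcal C^p$, on some interval $[0,s_*]$, $s_*>0$. If
\[
\partial_{\nu_A}u_1=\partial_{\nu_A}u_2\quad\text{on }S\times(0,T),
\]
then $F_1=F_2$ on $[0,R]$.
\end{theorem}

The set $S$ and the times $T$ may be arbitrarily small, and so may $s_*$. Condition \eqref{V} does not involve the nonlinearities. It holds in the following situations.
\begin{enumerate}
\item[(a)] The restriction of $d_A(x_0,\cdot)$ to $\partial\Omega$ has no local minimum in $\{g>0\}$. In particular, if $\Omega$ is a ball and $A(\cdot,0)=I$, every $g$ satisfying \eqref{g} is admissible: take any $x_0\in S_0$.
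\item[(b)] The set $S$ contains a boundary point of $\supp g$ relative to $\partial\Omega$. Take this point as $x_0$.
\item[(c)] Let $\Gamma\subset\partial\Omega\setminus S_0$ be open and connected, and suppose that $d_A(x_0,y_0)<L<d_A(x_0,y_1)$ for some $x_0\in S$ and $y_0,y_1\in\Gamma$. Take a nonnegative function in $\mathcal C_c^\infty(\Gamma)$ that is positive on a path from $y_0$ to $y_1$. Multiply it by a smooth nonnegative function that is positive exactly where $d_A(x_0,\cdot)>L$. After normalization, the product satisfies \eqref{g} and \eqref{V}.
\end{enumerate}
By (c), every open set $S$ admits an admissible $g$, with $S_0$ small. If $\Omega$ is convex and $A(\cdot,0)=I$, the heater can be placed in any prescribed open set disjoint from $S$, because a piece of hypersurface cannot lie on two different spheres.

For stability we allow a rise time $\eta\in[0,1]$ and a weak auxiliary heater:
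\begin{equation}\label{h}
h(x,t)=\varphi(t)g(x)+e^{-1/\sqrt t}\,g_1(x).
\end{equation}
Here $\varphi\in\mathcal C^\infty([0,T];[0,1])$ equals $1$ for $t\geq\eta$, and $g_1\in\mathcal C^\infty(\partial\Omega)$ is nonnegative and vanishes on $S_0$. The step corresponds to $\eta=0$ and $g_1=0$. All constants are independent of $\varphi$ and $\eta$.

\begin{theorem}\label{thm:stab}
Let $h$ be given by \eqref{h}, with $g$ satisfying \eqref{g}, and let $F_1,F_2\in\mathcal F_M$. Assume one of the following conditions.
\begin{enumerate}
\item[{\rm(i)}] $|F_1(s)-F_2(s)|\leq Ms^p$ for $s\geq0$.
\item[{\rm(ii)}] $\|F_j\|_{\mathcal C^p([0,s_*])}\leq M$ for $j=1,2$, and there are $x_0\in S$ and $y_0\in\partial\Omega$ with $g_1(y_0)>0$ and $d_A(x_0,y_0)<d_A(x_0,\supp g)$.
\end{enumerate}
Then there are $C,\vartheta>0$ such that, for $\mu\leq1/2$,
\begin{equation}\label{stab}
\sup_{s\in[0,R]}|F_1(s)-F_2(s)|\leq C\big(\eta+|\log\mu|^{-1}\big)^{\vartheta}.
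\end{equation}
\end{theorem}

We use the convention $|\log0|^{-1}=0$. Case (i) needs no geometric condition and no auxiliary heater. In case (ii), nothing is known about $F_j$ beyond \textit{a priori} bounds. In situation (c) above, both heaters can be placed in $\Gamma$. For ramp excitations like those of \cite{CDJK}, we obtain the following bound on any possible failure of uniqueness.

\begin{corollary}\label{cor:ramp}
Let $h=\varphi g$ be as in \eqref{g} and \eqref{h}, with $\varphi(0)=0$ and $\varphi>0$ on $(0,T]$. Let $F_j\in\mathcal F_M$ satisfy $\|F_j\|_{\mathcal C^p([0,s_*])}\leq M$. If $\mu=0$, then $\sup_{[0,R]}|F_1-F_2|\leq C\eta^\vartheta$.
\end{corollary}

Finally, the logarithm in \eqref{stab} cannot be avoided.

\begin{theorem}\label{thm:opt}
Let $h\in\mathcal C^\infty(\partial\Omega\times[0,T])$ be any nonnegative excitation that vanishes for $x$ in a neighborhood of $\overline S$, and let $m\geq1$ be an integer. For each integer $N\geq3$, there are smooth nondecreasing $F_1,F_2$, with $F_j(s)=s$ outside $[R/2,R]$ and $\|F_j(s)-s\|_{\mathcal C^m(\R)}\leq1$, such that
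\[
\mu\leq Ce^{-cN},\qquad \sup_{[0,R]}|F_1-F_2|\geq cN^{-m(d+2)}.
\]
Hence no modulus of continuity smaller than a multiple of $|\log\mu|^{-m(d+2)}$ holds on this class.
\end{theorem}

To our knowledge, Theorem \ref{thm:uniq} is the first uniqueness result from one remote measurement in dimension $d\geq2$ for a class containing all smooth Lipschitz nonlinearities with $F(0)=0$. Theorem \ref{thm:opt} shows that a H\"older estimate for remote data, such as the one in \cite{CDJK}, cannot be uniform in the number of sign changes.

The proof has three steps. First, the short-time flux at $x_0$ comes mostly from the cold edge of the heater, and this determines the Taylor polynomial of $F$ at $0$. Second, if $F_2-F_1=O(s^p)$, the source in the equation for $u_1-u_2$ decays much faster than the heat kernel away from the boundary. A Carleman estimate transfers this decay to $u_1-u_2$, down to the boundary layer of width $\sqrt t$. Third, in this layer $u_2$ has an explicit profile that runs through all values between $0$ and $g(y)$. The fast decay forces one moment of $F_2-F_1$ along this profile to vanish. As $y$ varies, these moments form a Volterra equation, which we invert.

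Several ingredients have known origins. The reduction to a source problem and the use of positivity near $s=0$ follow \cite{CDJK,COY}. Lemma \ref{lem:var} is a version of Varadhan's short-time asymptotics \cite{Va}. The Carleman weight combines the construction of Fursikov and Imanuvilov \cite{FI} with Gaussian weights of the type used in \cite{ESS,EKPV}. Exponential test functions are in the spirit of the enclosure method \cite{Ik}. The instability argument follows the compression principle of \cite{Ma,KRS}.

\section{Preliminaries}\label{sec:prelim}
Write $\mathcal L=\nabla\cdot(A\nabla)$, $P=\partial_t-\mathcal L+B\cdot\nabla$ and $|\xi|_A^2=A\xi\cdot\xi$. Until the end of Section \ref{sec:stab}, $h$ has the form \eqref{h}. Put $F=F_2-F_1$ and $w=u_1-u_2$. Then $w\in W^{2,1}_r(Q)$ for all $r<\infty$, and
\begin{equation}\label{w}
(P+q)w=F(u_2)\ \text{in }Q,\qquad w|_\Sigma=0,\qquad w(\cdot,0)=0,
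\end{equation}
where $q$ is a difference quotient of $F_1$, so that $|q|\leq M$.

We use the comparison principle in the form given by the energy inequality for the positive part of a subsolution. A discontinuity on $\partial\Omega\times\{0\}$ is harmless: a bounded positive part that tends to zero pointwise as $t\to0$ also tends to zero in $L^2(\Omega)$.

We need two auxiliary functions. Let $\ell\in\mathcal C^\infty(\overline\Omega)$ be positive in $\Omega$, with $\ell=0$ and $A(\cdot,0)\nabla\ell\cdot\nabla\ell=1$ on $\partial\Omega$. Then $\ell$ is comparable to the distance to $\partial\Omega$, and
\begin{equation}\label{eik}
\big|1-|\nabla\ell|_A^2\big|\leq C(\ell+t)\quad\text{in }Q.
\end{equation}
Next, for a smooth bounded connected domain $\Omega'$ and a ball $\omega\Subset\Omega'$, there is a smooth function that is positive in $\Omega'$, vanishes on $\partial\Omega'$, and has no critical point in $\overline{\Omega'}\setminus\omega$; see \cite[Lemma 1.1]{FI} or \cite[Lemma 2.68]{Co}. Enlarge $\Omega$ across $S_0$ to such a domain, and take $\omega$ outside $\overline\Omega$. This gives $\rho\in\mathcal C^\infty(\overline\Omega)$ with
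\[
\rho>0\ \text{in }\Omega,\qquad\nabla\rho\neq0\ \text{on }\overline\Omega,\qquad\rho=0\ \text{on }\partial\Omega\setminus S_0.
\]
At each zero of $\rho$ the inward normal derivative is positive. Hence $\rho\geq c\ell$.

The boundary layer profile is
\[
E(\xi)=\pi^{-1/2}\int_\xi^\infty e^{-s^2/4}\d s,\qquad E(0)=1,\quad E''=-\tfrac12\xi E',\quad 0<E(\xi)\leq e^{-\xi^2/4}\ \ (\xi\geq0).
\]
Let $\tilde g\in\mathcal C^\infty(\overline\Omega)$ extend $g$.

\begin{lemma}\label{lem:basic}
For $u=u_1$ or $u_2$, the following statements hold.
\begin{enumerate}
\item[{\rm(i)}] $0\leq u\leq R_1:=e^{MT}(R+\max g_1)$, and $|w|\leq Ct$.
\item[{\rm(ii)}] Let $\phi\in\mathcal C^2(\overline\Omega)$, and let $h_*\geq0$ bound $h$ on $\{y\in\partial\Omega:\phi(y)>0\}\times(0,t)$. Then
\[
u(x,t)\leq e^{MT}h_*+C_\phi e^{-c_\phi\phi(x)^2/t}\quad\text{whenever }\phi(x)\geq0,
\]
where $c_\phi>0$ depends only on $\phi,A,B$. In particular, $u\leq Ce^{-c_\rho\rho^2/t}$ in $Q$.
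\item[{\rm(iii)}] There is $\alpha\in(0,1)$ such that $|u-\tilde g\,E(\ell/\sqrt t)|\leq C(\sqrt t+(\eta/t)^\alpha)$ in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by comparison from $|Pu|\leq M|u|$ and \eqref{w}.

For (ii), choose $C_1$ so large that $P\exp(-k\phi+C_1(k^2+1)t')\geq0$ for all $k\geq0$. By comparison,
\[
u(x,t')\leq e^{Mt'}\big(h_*+R_1e^{-k\phi(x)+C_1(k^2+1)t'}\big),\qquad t'\leq t.
\]
Take $t'=t$ and $k=\phi(x)/(2C_1t)$. For $\phi=\rho$ we may take $h_*=0$.

For (iii), put $u^0=\tilde gE(\ell/\sqrt t)$. By \eqref{eik},
\[
Pu^0=t^{-1}\tilde g\,(1-|\nabla\ell|_A^2)E''(\ell/\sqrt t)+O(t^{-1/2})=O(t^{-1/2}).
\]
Thus $|P(u-u^0)|\leq Ct^{-1/2}$ in $Q$, while $|u-u^0|\leq R\mathbf 1_{t\leq\eta}+C\sqrt t$ on $\Sigma$. Let $Y=t^{-\alpha}e^{C_2t-c_2\ell^2/t}$. For small $c_2>0$, direct differentiation gives
\[
\frac{PY}{Y}\geq C_2-C+\frac1t\Big(\frac{c_2\ell^2}{4T}+2c_2|\nabla\ell|_A^2-\alpha\Big).
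\]
Since $\ell$ and $\nabla\ell$ have no common zero, $PY\geq0$ for small $\alpha$ and large $C_2$. Comparison now gives $|u-u^0|\leq C\sqrt t+R\eta^\alpha Y$.
\end{proof}

The next lemma carries the data from $S_0$ to the boundary layer. Its hypothesis is that, for some $\varepsilon\in[0,1/2]$ and $M_1>0$,
\begin{equation}\label{flat}
\mu\leq\varepsilon,\qquad|F(s)|\leq\varepsilon+M_1s^p\quad\text{for }0\leq s\leq R_1.
\end{equation}

\begin{lemma}\label{lem:carl}
Let $p$ be sufficiently large, depending only on $\Omega,T,A,B,S_0$. Then $u_2^p\leq Ce^{-4\ell^2/t}$ in $Q$. Moreover, there are $C,C_*>0$ such that \eqref{flat} implies
\begin{equation}\label{carl}
\int_Q(t+\delta)^{-3}e^{6\ell^2/(t+\delta)}w^2\d x\d t\leq C\big(1+e^{C_*/\delta}\varepsilon^2\big),\qquad0<\delta\leq1.
\end{equation}
\end{lemma}
\begin{proof}
For parameters $\lambda,K\geq1$, put
\[
\tau=t+\delta,\quad\theta=\frac K\tau,\quad\psi(s)=\frac{\cosh\lambda s-1}{\lambda^2},\quad\Phi=\theta\psi(\rho),\quad v=\tau^{-1/2}e^\Phi w.
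\]
Below, $\psi$ and its derivatives are evaluated at $\rho$. They satisfy $\psi\geq\rho^2/2$, $\psi'\geq\rho$ and $\psi''\geq\max(1,\lambda\psi')$. Define
\[
a=|\nabla\rho|_A^2,\quad\beta=\theta\psi''a,\quad X=2A\nabla\Phi,\quad V=|\nabla\Phi|_A^2+\partial_t\Phi,\quad b=\mathcal L\Phi+\beta,
\]
and
\[
P_1v=-\mathcal Lv-Vv,\qquad P_2v=\partial_tv+X\cdot\nabla v+bv.
\]
Equation \eqref{w} becomes
\begin{equation}\label{conj}
P_1v+P_2v=\tau^{-1/2}e^\Phi F(u_2)-B\cdot\nabla v+\Big(\beta-\frac1{2\tau}-q+B\cdot\nabla\Phi\Big)v.
\end{equation}

We have $v=0$ on $\Sigma$ and at $t=0$, and $\nabla\cdot X=2\mathcal L\Phi$. Integration by parts, justified by density in $W^{2,1}_2(Q)$, gives
\begin{equation}\label{ibp}
\int_QP_1v\,P_2v=\frac12\int_\Omega\big(|\nabla v|_A^2-Vv^2\big)\Big|_{t=T}-\frac12\int_\Sigma(X\cdot\nu)|\nabla v|_A^2+\int_Q\big(\mathcal Q(\nabla v)+\mathcal Rv^2\big),
\end{equation}
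where
\begin{align*}
\mathcal Q(\xi)&=\beta|\xi|_A^2+\sum_{i,j,k}a_{ij}\xi_j(\partial_iX_k)\xi_k-\tfrac12\big((\partial_t+X\cdot\nabla)A\big)\xi\cdot\xi,\\
\mathcal R&=\tfrac12(\partial_t+X\cdot\nabla)V-\beta V-\tfrac12\mathcal Lb.
\end{align*}
Since $X=2\theta\psi'A\nabla\rho$, the sum in $\mathcal Q$ equals $2\theta\psi''(A\nabla\rho\cdot\xi)^2+O(\theta\psi'|\xi|^2)$. Since $\theta'=-\theta^2/K$, we have $V=\theta^2(\psi'^2a-\psi/K)$, and hence
\[
\mathcal R+\tfrac12\mathcal Lb=\theta^3\psi'^2\Big(\psi''a^2+\psi'A\nabla\rho\cdot\nabla a-\frac{2a}K+\frac{\partial_ta}{2\theta}\Big)+\theta^3\psi\Big(\frac{\psi''a}K+\frac1{K^2}\Big).
\]
The last term is nonnegative, and $a$ is bounded below. So there is $C_0$, depending only on $A$ and $\rho$, such that
\begin{align*}
\mathcal Q(\xi)&\geq\big(\theta(\psi''/C_0-C_0\psi')-C_0\big)|\xi|^2,\\
\mathcal R&\geq\theta^3\psi'^2\big(\psi''/C_0-C_0\psi'-C_0/K-C_0/\theta\big)-\tfrac12\mathcal Lb.
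\end{align*}
Fix $\lambda\geq2C_0^2$, so that $\psi''/C_0-C_0\psi'\geq1/(2C_0)$. Using $\theta\geq K/(T+1)$ and $|\mathcal Lb|\leq C\theta$, fix $K$ so large that
\[
\mathcal Q(\xi)\geq\|B\|_\infty^2|\xi|^2,\qquad\mathcal R\geq c\theta^3\rho^2-C\theta,\qquad K\psi\geq3\ell^2.
\]
Finally, take $p$ so large that
\begin{equation}\label{p}
pc_\rho\rho^2\geq K\psi+4\ell^2.
\end{equation}
These choices do not depend on $M,g,g_1$ or $\delta$. The bound on $u_2^p$ follows from \eqref{p} and Lemma \ref{lem:basic}(ii).

Insert $P_1vP_2v\leq\frac14(P_1v+P_2v)^2$ and \eqref{conj} into \eqref{ibp}. The gradient term from \eqref{conj} is absorbed by $\mathcal Q$, and we obtain
\[
c\int_Q\theta^3\rho^2v^2\leq C\int_Q\theta^2v^2+\int_Q\tau^{-1}e^{2\Phi}F(u_2)^2+\frac12\int_\Omega Vv^2\Big|_{t=T}+\frac12\int_\Sigma(X\cdot\nu)|\nabla v|_A^2.
\]
The term at $t=T$ is bounded uniformly in $\delta$. Since $\psi'(0)=0$, the field $X$ vanishes on $\partial\Omega\setminus S_0$, so the term on $\Sigma$ is at most $Ce^{C/\delta}\mu^2$. By \eqref{flat} and \eqref{p}, the source term is at most
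\[
Ce^{C/\delta}\varepsilon^2+C\int_Q\tau^{-1}e^{-8\ell^2/\tau}\leq Ce^{C/\delta}\varepsilon^2+C.
\]
Now add $\int_Q\theta^2v^2$ to both sides. For a large constant $\Lambda$, the integrals of $\theta^2v^2$ over $\{\theta\rho^2\geq\Lambda\}$ on the right are absorbed on the left. On the complement, $\Phi\leq C$, and $|w|\leq Ct$ gives $\theta^2v^2\leq C\tau^{-1}$. The section of this set at time $t$ has measure at most $C\sqrt\tau$, so its contribution is bounded. Therefore
\[
\int_Q\theta^2v^2\leq C(1+e^{C_*/\delta}\varepsilon^2).
\]
This implies \eqref{carl}, because $2\Phi\geq6\ell^2/\tau$.
\end{proof}

\section{Proof of uniqueness}\label{sec:uniq}
We first show that \eqref{flat} controls $F$ on all of $[0,R]$. We then derive \eqref{flat} from the data.

\subsection{Recovery from the boundary layer}
Define
\[
H(\xi)=\int_0^\infty e^{-t}\sinh(\xi\sqrt t)\sqrt t\d t,\qquad\mathcal Mf(a)=\int_0^\infty f(aE(\xi))H(\xi)\d\xi.
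\]

\begin{lemma}\label{lem:volt}
Let $p$ exceed a suitable absolute constant. Let $f$ be Lipschitz on $[0,R]$, with $|f(s)|\leq M_1s^p$. Then $\mathcal Mf$ is Lipschitz on $[0,R]$, and
\[
\sup_{[0,R]}|f|\leq C\sup_{[0,R]}|\mathcal Mf|^{1/6}.
\]
The constants depend only on $R,p,M_1$ and the Lipschitz constant of $f$.
\end{lemma}
\begin{proof}
We have $H(0)=0$ and $H'(0)=1$. The inequality $\xi\sqrt t\leq\xi^2/3+3t/4$ gives $|H^{(j)}(\xi)|\leq C_je^{\xi^2/3}$. The function
\[
n(\xi)=-\frac{E(\xi)}{E'(\xi)}=\int_0^\infty e^{-\xi s/2-s^2/4}\d s
\]
is bounded on $[0,\infty)$ together with each derivative, and $n(0)=\sqrt\pi$. Put $\zeta=-\log E(\xi)\geq\xi^2/4$. Then $\mathrm d/\mathrm d\zeta=n\,\mathrm d/\mathrm d\xi$, so the kernel $\mathcal K(\zeta)=n(\xi)H(\xi)$ satisfies
\[
\mathcal K(0)=0,\qquad\mathcal K'(0)=\pi,\qquad|\mathcal K^{(j)}(\zeta)|\leq C_je^{4\zeta/3}.
\]
Fix $b_0\geq2$ with $\int_0^\infty|\mathcal K''|e^{-b_0\zeta}\d\zeta\leq\pi/2$, and let $p\geq2b_0$.

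For $z\leq\log R$, put $\tilde f(z)=f(e^z)$ and $G(z)=\mathcal Mf(e^z)$. Then $G(z)=\int_{-\infty}^z\mathcal K(z-z')\tilde f(z')\d z'$, and
\begin{equation}\label{volt}
G''(z)=\pi\tilde f(z)+\int_{-\infty}^z\mathcal K''(z-z')\tilde f(z')\d z'.
\end{equation}
It follows that $|G'|+|G''|\leq Ce^{pz}$ and that $G''$ is Lipschitz. In particular, $\mathcal Mf$ is Lipschitz.

Second differences with step $r>0$ give $|G''|\leq4r^{-2}\|G\|_\infty+Cr$, and hence $|G''|\leq C\|G\|_\infty^{1/3}$. Taking the geometric mean of the two bounds on $G''$, we get $|G''(z)|\leq C\|G\|_\infty^{1/6}e^{b_0z}$. By \eqref{volt} and the choice of $b_0$,
\[
\sup_ze^{-b_0z}|\tilde f(z)|\leq\frac2\pi\sup_ze^{-b_0z}|G''(z)|\leq C\|G\|_\infty^{1/6}.\qedhere
\]
\end{proof}

From now on, $p\geq16$ is fixed so that Lemmas \ref{lem:carl} and \ref{lem:volt} apply.

\begin{proposition}\label{prop:layer}
There are $C,\vartheta_0>0$ such that \eqref{flat} implies
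\[
\sup_{[0,R]}|F|\leq C\big(\eta+|\log\varepsilon|^{-1}\big)^{\vartheta_0}.
\]
\end{proposition}
\begin{proof}
Let $\delta\in(0,1]$ satisfy $\delta\geq\sqrt\eta$ and $e^{C_*/\delta}\varepsilon^2\leq1$. We prove that
\begin{equation}\label{goal}
\sup_{[0,R]}|F|\leq C\delta^{\alpha/(24(d+2))}.
\end{equation}
The proposition follows by letting $\delta$ decrease to $\max(\sqrt\eta,C_*/(2|\log\varepsilon|))$. If this number exceeds $1$, the proposition is trivial.

Put $k=\delta^{-1/2}$ and $\tau=t+\delta$. For $\chi\in\mathcal C^\infty(\overline\Omega)$ with $\|\chi\|_{\mathcal C^2}\leq1$, consider the test function
\[
v(x,t)=\chi(x)e^{-k^2t}\sinh(k\ell(x)).
\]

\medskip\noindent\textbf{Step 1: $v$ is almost orthogonal to the source.}
Both $v$ and $w$ vanish on $\Sigma$. With $P^*v=-\partial_tv-\mathcal Lv-\nabla\cdot(Bv)$, equation \eqref{w} gives
\[
\int_QF(u_2)v=\int_\Omega wv\Big|_{t=T}+\int_Qw\,(P^*+q)v.
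\]
The first term on the right is $O(e^{Ck-k^2T})$. Moreover,
\[
(P^*+q)v=k^2(1-|\nabla\ell|_A^2)v+O(ke^{k\ell-k^2t}).
\]
Use \eqref{eik}, the inequality $2k\ell\leq2\ell^2/\tau+k^2\tau/2$, and $k^2\tau=k^2t+1$. This gives
\[
|(P^*+q)v|\leq Cke^{2k\ell-3k^2t/4}\leq Cke^{2\ell^2/\tau-k^2t/4}.
\]
By \eqref{carl} and the Cauchy--Schwarz inequality,
\[
\int_Q|w\,(P^*+q)v|\leq Ck\Big(\int_Q\tau^3e^{-2\ell^2/\tau-k^2t/2}\Big)^{1/2}\leq Ck\Big(\int_0^\infty\tau^{7/2}e^{-k^2t/2}\d t\Big)^{1/2}\leq Ck^{-7/2}.
\]
Let $f(s)$ be the truncation of $F(s)$ to $[-M_1s^p,M_1s^p]$. Then $f$ is Lipschitz on $[0,R_1]$, and $|F-f|\leq\varepsilon$ there. Since $\varepsilon\leq e^{-C_*k^2/2}$ and $|v|\leq e^{Ck}$, we conclude that
\begin{equation}\label{orth}
\Big|\int_Qf(u_2)v\Big|\leq Ck^{-7/2}.
\end{equation}

\noindent\textbf{Step 2: the leading term.}
Use collar coordinates $x=x(y,\ell)$, with $y\in\partial\Omega$, $0\leq\ell\leq\ell_0$ and $x(y,0)=y$. Write $\mathrm dx=J(y,\ell)\d\sigma(y)\d\ell$, where $J$ is smooth and positive. By Lemma \ref{lem:basic}(iii),
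\[
|u_2-g(y)E(\ell/\sqrt t)|\leq C(\sqrt t+(\eta/t)^\alpha).
\]
Both $f(u_2)$ and $f(g(y)E(\ell/\sqrt t))$ are $O(e^{-4\ell^2/t})$. Taking the geometric mean of these two pieces of information, we find
\[
\big|f(u_2)\chi(x)J(y,\ell)-f\big(g(y)E(\ell/\sqrt t)\big)\chi(y)J(y,0)\big|\leq C\big(t^{1/4}+(\eta/t)^{\alpha/2}\big)e^{-2\ell^2/t}.
\]
Since $k\ell\leq\ell^2/t+k^2t/4$, for $a>-3/2$ we have
\[
\int_0^\infty\!\!\int_0^\infty t^ae^{-2\ell^2/t}e^{k\ell-k^2t}\d\ell\d t\leq C_ak^{-3-2a}.
\]
The same inequality shows that the regions $\ell>\ell_0$ and $t>T$ contribute $O(k^{-4})$. The substitution $\ell=\xi\sqrt t$, followed by scaling in $t$, gives
\[
\int_0^\infty\!\!\int_0^\infty f\big(g(y)E(\ell/\sqrt t)\big)e^{-k^2t}\sinh(k\ell)\d\ell\d t=k^{-3}\mathcal Mf(g(y)).
\]
Combine these facts with \eqref{orth} and $k^2\eta\leq\delta$. By homogeneity in $\chi$,
\begin{equation}\label{weak}
\Big|\int_{\partial\Omega}\chi(y)\,\mathcal Mf(g(y))\,J(y,0)\d\sigma(y)\Big|\leq C\big(k^{-1/2}+(k^2\eta)^{\alpha/2}\big)\|\chi\|_{\mathcal C^2}\leq C\delta^{\alpha/4}\|\chi\|_{\mathcal C^2}.
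\end{equation}

\noindent\textbf{Step 3: inversion.}
Given $y\in\partial\Omega$, choose $\chi\geq0$ supported in the ball $B_r(y)$, equal to $1$ on $B_{r/2}(y)$, with $\|\chi\|_{\mathcal C^2}\leq Cr^{-2}$. Since $(\mathcal Mf)\circ g$ is Lipschitz, \eqref{weak} gives
\[
|\mathcal Mf(g(y))|\leq C\big(r+\delta^{\alpha/4}r^{-d-1}\big).
\]
Take $r=c\delta^{\alpha/(4(d+2))}$, and recall that $g(\partial\Omega)=[0,R]$. Lemma \ref{lem:volt} and $|F-f|\leq\varepsilon\leq C\delta$ now yield \eqref{goal}.
\end{proof}

\subsection{Recovery of the Taylor coefficients}
Fix $x_0\in S$ and put $D(x)=d_A(x_0,x)$. For $f\in L^\infty(Q)$, let $z_f$ solve $(P+q)z_f=f$ with zero initial and boundary data, and set
\[
\mathcal N_t(f)=-\partial_{\nu_A}z_f(x_0,t).
\]
This is a positive linear functional, bounded uniformly in $t$ and $q$. It depends only on the values of $f$ before time $t$. By \eqref{w},
\begin{equation}\label{data}
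|\mathcal N_t(F(u_2))|\leq\mu.
\end{equation}

To bound $\mathcal N_t$ from below we use a subsolution in a moving ball. Extend $A$ and $B$ to $\R^d\times[0,T]$, with bounded derivatives and $A$ uniformly elliptic. For a path $\gamma:[0,1]\to\R^d$, write
\[
|\dot\gamma|_*^2=A(\gamma,0)^{-1}\dot\gamma\cdot\dot\gamma,\qquad\mathcal E(\gamma)=\int_0^1|\dot\gamma|_*^2\d s.
\]

\begin{lemma}\label{lem:ball}
Let $|\dot\gamma|+|\ddot\gamma|\leq\Lambda_0$, $0<r\leq1$ and $0\leq t_1<t_2\leq\min(r^2,T)$. Put $\tau=t_2-t_1$ and $s=(t-t_1)/\tau$. On the tube $\{|x-\gamma(s)|\leq r,\ t_1\leq t\leq t_2\}$ there is a function $Z$ with $0\leq Z\leq1$ and $(P+M)Z\leq0$, which vanishes where $|x-\gamma(s)|=r$. At time $t_2$, both $Z$ on $B_{r/2}(\gamma(1))$ and $|\nabla Z|$ on $\partial B_r(\gamma(1))$ are at least
\[
\exp\big(-(\mathcal E(\gamma)+Cr)/(4\tau)\big),
\]
where $C$ depends only on $\Lambda_0,A,B,M$.
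\end{lemma}
\begin{proof}
Put $y=x-\gamma(s)$ and $\varpi(s)=\frac12A(\gamma(s),0)^{-1}\dot\gamma(s)$. Let $Z=e^\Theta\omega$, where
\[
\Theta=-\frac1\tau\Big(\varpi\cdot y+r\max|\varpi|+\int_0^s\big(\tfrac14|\dot\gamma|_*^2+C_1r\big)\Big),\qquad\omega=e^{-C_2|y|^2/\tau}-e^{-C_2r^2/\tau}.
\]
Then $\Theta\leq0$, and
\[
\partial_t\Theta=\tau^{-2}\big(\tfrac14|\dot\gamma|_*^2-\dot\varpi\cdot y-C_1r\big),\qquad|\nabla\Theta|_A^2=\tau^{-2}\big(\tfrac14|\dot\gamma|_*^2+O(r)\big).
\]
Also $-\dot\gamma/\tau-2A\nabla\Theta=O(r/\tau)$. Using $\tau\leq r^2$, we obtain
\[
e^{-\Theta}(P+M)Z\leq(C-C_1)\frac r{\tau^2}\,\omega+\frac{C_2}{\tau^2}\big(Cr^2-cC_2|y|^2\big)e^{-C_2|y|^2/\tau},
\]
with $C,c$ independent of $C_1,C_2$. Fix $C_2\geq2$ so that the last term is nonpositive for $|y|\geq r/2$. For $|y|\leq r/2$ we have $e^{-C_2|y|^2/\tau}\leq2\omega$. Hence $(P+M)Z\leq0$ for large $C_1$. The lower bounds follow from the formulas for $\Theta$ and $\omega$.
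\end{proof}

\begin{lemma}\label{lem:var}
The following bounds hold uniformly for $F_1,F_2\in\mathcal F_M$ and in $\varphi,\eta$.
\begin{enumerate}
\item[{\rm(i)}] For $L>0$, $\ \limsup_{t\to0}4t\log\mathcal N_t(\mathbf 1_{\{D\geq L\}})\leq-L^2$.
\item[{\rm(ii)}] Let $y_0\in\partial\Omega\setminus\{x_0\}$ and $c_0>0$. Suppose that $h(y,t)\geq c_0e^{-1/\sqrt t}$ for $y$ near $y_0$ and all $t$. Then, for every integer $n\geq1$,
\[
\liminf_{t\to0}4t\log\mathcal N_t(u_2^n)\geq-D(y_0)^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $0<\kappa<L/4$. The function $D$ is Lipschitz, with $A(\cdot,0)\nabla D\cdot\nabla D\leq1$ almost everywhere. Compose $D$ with a short inward flow and mollify. This gives $\phi\in\mathcal C^\infty(\overline\Omega)$ with $|\phi-D|\leq\kappa$ and $A(\cdot,0)\nabla\phi\cdot\nabla\phi\leq1+\kappa$. Put $k=L/(2t)$ and
\[
Z(x,t')=\exp\big(k(\phi(x)-L+\kappa)+(1+3\kappa)k^2t'\big).
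\]
For small $t$ and $t'\leq t$, we have $(P+q)Z\geq Z\geq f:=\mathbf 1_{\{D\geq L\}}$. Thus $0\leq z_f\leq Z$, and on $\{D<\kappa\}\times(0,t)$,
\[
z_f\leq\exp\big((-L^2+6\kappa L+3\kappa L^2)/(4t)\big).
\]
On this set $z_f$ solves the homogeneous equation, with zero initial and boundary data. The local $W^{2,1}_r$ estimate \cite[Chapter IV, \S10]{LSU} bounds $\mathcal N_t(f)$ by $C_\kappa$ times the same quantity. Let $t\to0$ and then $\kappa\to0$.

(ii) For small $r$, put $x_1=y_0-4r\nu(y_0)$. Apply Lemma \ref{lem:ball} with radius $2r$, the time interval $[t'/2,t']$, and the segment from $y_0+4r\nu(y_0)$ to $x_1$. The initial ball lies outside $\overline\Omega$, and the tube meets $\partial\Omega$ only near $y_0$. Since $(P+M)u_2\geq0$, comparison gives $u_2\geq c_0e^{-\sqrt{2/t'}}Z$ in the part of the tube inside $Q$. Therefore
\begin{equation}\label{low}
u_2(\cdot,t')\geq e^{-C'r/t'}\quad\text{on }B_r(x_1)
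\end{equation}
for all sufficiently small $t'$, with $C'$ independent of $r$.

Fix $\kappa\in(0,1/4)$. Choose a smooth regular path from $y_0$ to $x_0$ of length at most $D(y_0)+\kappa$. We may take it inside $\Omega$ except for its endpoints, and straight and normal to $\partial\Omega$ near them. Keep the part from $x_1$ to $x_0-r\nu(x_0)$. Parametrize it as $\gamma$, so that $\gamma=x_1$ on $[0,\kappa]$ and
\[
|\dot\gamma|_*\leq(1+2\kappa)(D(y_0)+\kappa),
\]
with $|\dot\gamma|+|\ddot\gamma|$ bounded independently of $r$. For small $r$, every ball $B_r(\gamma(s))$ lies in $\Omega$, and the last one is tangent to $\partial\Omega$ at $x_0$.

Let $Z$ be the function of Lemma \ref{lem:ball} for this path, radius $r$ and the time interval $[\kappa t,t]$. Put $\tilde Z=\min(1,s/\kappa)Z$. Then
\[
(P+M)\tilde Z\leq\frac2{\kappa t}\mathbf 1_{s\leq\kappa}\quad\text{in the tube}.
\]
The function $z=z_{u_2^n}$ is nonnegative and satisfies $(P+M)z\geq u_2^n$. By \eqref{low} and comparison,
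\[
z\geq\tfrac12\kappa t\,e^{-nC'r/(\kappa t)}\tilde Z\quad\text{in the tube}.
\]
Both sides vanish at $(x_0,t)$. Comparing their normal derivatives there, we get
\[
\liminf_{t\to0}4t\log\mathcal N_t(u_2^n)\geq-\frac{4nC'r}\kappa-\frac{(1+2\kappa)^2(D(y_0)+\kappa)^2+C_\kappa r}{1-\kappa}.
\]
Let $r\to0$ and then $\kappa\to0$.
\end{proof}

Suppose now that $F_1,F_2\in\mathcal C^p([0,s_*])$, and put $c_j=F^{(j)}(0)/j!$. For $1\leq n<p$,
\begin{equation}\label{taylor}
\Big|F(s)-\sum_{j=1}^nc_js^j\Big|\leq Cs^{n+1},\qquad0\leq s\leq R_1.
\end{equation}
Set $h_L(t)=\sup\{h(y,t'):y\in\partial\Omega,\ D(y)\leq L,\ 0<t'\leq t\}$.

\begin{proposition}\label{prop:taylor}
Let $y_0$ be as in Lemma \ref{lem:var}{\rm(ii)}, and let $L>D(y_0)$. There are $C_L,c_L,t_L>0$ such that, for $1\leq n<p$ and $0<t\leq t_L$,
\begin{equation}\label{coef}
|c_n|\leq Ch_L(t)+C_Le^{-c_L/t}+e^{C_L/t}\Big(\mu+\sum_{j<n}|c_j|\Big).
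\end{equation}
The constant $C$ is independent of $L$ and $y_0$.
\end{proposition}
\begin{proof}
By \eqref{data}, \eqref{taylor} and the positivity of $\mathcal N_t$,
\begin{equation}\label{coef0}
|c_n|\,\mathcal N_t(u_2^n)\leq\mu+C\sum_{j<n}|c_j|+C\mathcal N_t(u_2^{n+1}).
\end{equation}
Choose $L'\in(D(y_0),L)$ and a smooth $\phi$ with $\phi=1$ on $\{D\leq L'\}$ and $\phi=0$ on $\{D\geq L\}$. Lemma \ref{lem:basic}(ii) gives, in $\Omega\times(0,t)$,
\[
u_2^{n+1}\leq\big(e^{MT}h_L(t)+C_Le^{-c_L/t}\big)u_2^n+R_1^{n+1}\mathbf 1_{\{D\geq L'\}}.
\]
By Lemma \ref{lem:var}, for small $t$,
\[
\mathcal N_t(\mathbf 1_{\{D\geq L'\}})\leq e^{-c_L/t}\mathcal N_t(u_2^n),\qquad\mathcal N_t(u_2^n)\geq e^{-C_L/t}.
\]
Dividing \eqref{coef0} by $\mathcal N_t(u_2^n)$ and adjusting the constants gives \eqref{coef}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
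Here $\eta=0$, $g_1=0$ and $\mu=0$. Let $x_0$ be given by \eqref{V}; in particular $g(x_0)=0$. Put $L_0=d_A(x_0,\supp g)$. For every $L>L_0$, there is $y_0$ with $g(y_0)>0$ and $D(y_0)<L$, so Proposition \ref{prop:taylor} applies.

Let $1\leq n<p$, and suppose that $c_j=0$ for all $j<n$. Letting $t\to0$ in \eqref{coef} gives $|c_n|\leq C\max_{\{D\leq L\}}g$. As $L\downarrow L_0$, the maximum tends to $\max_{\{D\leq L_0\}}g$, which is zero by \eqref{V}. Hence $c_n=0$.

By induction and \eqref{taylor}, condition \eqref{flat} holds with $\varepsilon=0$. Proposition \ref{prop:layer} gives $F=0$ on $[0,R]$.
\end{proof}

\section{Proof of stability estimates}\label{sec:stab}
\begin{proof}[Proof of Theorem \ref{thm:stab}]
In case (i), \eqref{flat} holds with $\varepsilon=\mu$, and Proposition \ref{prop:layer} gives \eqref{stab}.

In case (ii), move $y_0$ slightly if necessary, so that $y_0\neq x_0$. Fix $L$ with $D(y_0)<L<d_A(x_0,\supp g)$. Then $h_L(t)\leq Ce^{-1/\sqrt t}$. Put $\varepsilon_0=\mu$ and $\varepsilon_n=\varepsilon_{n-1}+|c_n|$. If $\varepsilon_{n-1}$ is small, take $t=2C_L/|\log\varepsilon_{n-1}|$ in \eqref{coef}; if it is zero, let $t\to0$. This gives
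\[
\varepsilon_n\leq C\exp\big(-c|\log\varepsilon_{n-1}|^{1/2}\big),\qquad1\leq n<p.
\]
Hence there is $\mu_0>0$ such that $|\log\varepsilon_{p-1}|\geq c|\log\mu|^{2^{1-p}}$ for $\mu\leq\mu_0$. By \eqref{taylor}, after decreasing $\mu_0$, condition \eqref{flat} holds with $\varepsilon=C\varepsilon_{p-1}\leq1/2$. Proposition \ref{prop:layer} gives \eqref{stab} with $\vartheta=2^{1-p}\vartheta_0$. For $\mu_0<\mu\leq1/2$, the estimate follows from $|F|\leq2MR$ on $[0,R]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ramp}]
The first step is the positivity argument of \cite{CDJK}. Suppose that one of $c_1,\dots,c_{p-1}$ is nonzero. Then $F$ has a strict sign on some interval $(0,s_1)$. By the maximum principle, $0<u_2<s_1$ in $\Omega\times(0,t]$ for small $t$. By \eqref{w} and Hopf's lemma, $\partial_{\nu_A}w(\cdot,t)$ has no zero on $\partial\Omega$, which contradicts $\mu=0$. So \eqref{flat} holds with $\varepsilon=0$, and Proposition \ref{prop:layer} applies.
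\end{proof}

\section{Optimality and discussions}\label{sec:opt}
\begin{proof}[Proof of Theorem \ref{thm:opt}]
We take $F_1(s)=s+G(s)$ and $F_2(s)=s-G(s)$, where $G\in\mathcal C_c^\infty((R/2,R))$ and $\|G\|_{\mathcal C^m}\leq1$. Both functions are nondecreasing, so $0\leq u_j\leq U$. The function $U$ is continuous near $\overline S\times[0,T]$ and vanishes on that set. Hence there is a neighborhood $\mathcal O$ of $\overline S$ in $\overline\Omega$, independent of $G$, with $u_j<R/2$ on $\mathcal O\times[0,T]$. Thus
\[
(P+1)w=f:=-G(u_1)-G(u_2),\qquad|f|\leq2,\qquad f=0\ \text{on }\mathcal O\times(0,T).
\]

Let $\mathcal U(t,t')$ be the evolution operator of $P+1$ with zero Dirichlet data. The standard smoothing estimates give
\begin{equation}\label{smooth}
\|\nabla\mathcal U(t,t')z\|_{L^2}\leq C(t-t')^{-1/2}\|z\|_{L^2},\qquad\|\mathcal U(t,t')z\|_{\mathcal C^1(\overline\Omega)}\leq C(t-t')^{-C}\|z\|_{L^2}.
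\end{equation}
Let $e_n$ be the Dirichlet eigenfunctions of $-\Delta$ on $\Omega$. Their eigenvalues are at least $cn^{2/d}$. Put $J=C_0N^d$, with $C_0$ a large integer. By \eqref{smooth}, if $t-t'=T/N^2$ and $\mathcal U(t,t')z$ is orthogonal to $e_1,\dots,e_J$, then
\begin{equation}\label{half}
\|\mathcal U(t,t')z\|_{L^2}\leq\tfrac12\|z\|_{L^2}.
\end{equation}
Set $t_i=iT/N$, and consider the $N_*=N^2J$ conditions
\begin{equation}\label{cond}
\big\langle\mathcal U(t_i+jT/N^2,t_i)\,w(\cdot,t_i),e_n\big\rangle_{L^2}=0,\qquad0\leq i<N,\quad1\leq j\leq N,\quad1\leq n\leq J.
\end{equation}

Choose $N_*+1$ bump functions $G_l$ with disjoint supports in $(R/2,R)$, of height $cN_*^{-m}$, such that $G=\sum_la_lG_l$ satisfies $\|G\|_{\mathcal C^m}\leq1$ whenever $\max_l|a_l|\leq1$. The left-hand sides of \eqref{cond} depend continuously on $a=(a_l)$. They are odd in $a$, since changing the sign of $a$ exchanges $u_1$ and $u_2$. By the Borsuk--Ulam theorem, \eqref{cond} holds for some $a$ with $\max_l|a_l|=1$. For this choice,
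\[
\sup_{[0,R]}|F_1-F_2|\geq cN^{-m(d+2)}.
\]
Applying \eqref{half} $N$ times also gives $\|\mathcal U(t_{i+1},t_i)w(\cdot,t_i)\|_{L^2}\leq C2^{-N}$.

Fix $t\in(0,T)$. If $t\leq t_2$, take $i=0$. Otherwise, take $i$ with $t_{i+2}\leq t\leq t_{i+3}$. Write
\[
w(\cdot,t)=\mathcal U(t,t_i)w(\cdot,t_i)+z(\cdot,t),
\]
where $(P+1)z=f$, with zero boundary data and $z(\cdot,t_i)=0$. The first term vanishes if $i=0$. Otherwise its $\mathcal C^1$ norm is at most $CN^C2^{-N}$, by \eqref{smooth}.

To estimate $z$, let $\phi$ be smooth, equal to $0$ near $\overline S$ and to $1$ outside $\mathcal O$. For a large constant $C_1$ and all $k\geq0$, comparison gives
\[
|z(x,t')|\leq2\exp\big(k(\phi(x)-1)+C_1(k^2+1)(t'-t_i)\big).
\]
Take $k=N/(6C_1T)$. Since $t-t_i\leq3T/N$, we get $|z|\leq Ce^{-cN}$ near $\overline S$ for $t_i\leq t'\leq t$. The local $W^{2,1}_r$ estimate gives the same bound for $\partial_{\nu_A}z(\cdot,t)$ on $S$. Hence $\mu\leq Ce^{-cN}$.
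\end{proof}

We close with the limits of these results. Exact uniqueness is proved only when the excitation jumps at $t=0$. For the ramps of \cite{CDJK}, Corollary \ref{cor:ramp} makes the difference of the nonlinearities small, but does not show that it vanishes. Condition \eqref{V} and smoothness near $0$ are used only to recover the Taylor coefficients, and we do not know whether they can be dropped from Theorem \ref{thm:uniq}. Finally, Theorems \ref{thm:stab} and \ref{thm:opt} identify the stability as logarithmic, but they do not determine the best power of the logarithm.

\begin{thebibliography}{99}
\bibitem{ASS} G. S. Alberti, S. Sanna, and M. Santacesaria. Inverse problems with a single random experiment. Preprint, arXiv:2612.13517, 2026.
\bibitem{COY} M. Choulli, E. M. Ouhabaz, and M. Yamamoto. Stable determination of a semilinear term in a parabolic equation. \emph{Commun. Pure Appl. Anal.}, 5:447--462, 2006.
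\bibitem{CZ} M. Choulli and A. Zeghal. Un r\'esultat d'unicit\'e pour un probl\`eme inverse parabolique semi-lin\'eaire. \emph{C. R. Acad. Sci. Paris S\'er. I}, 315:1051--1053, 1992.
\bibitem{CDJK} J. Choy, M. Deng, B. Jin, and Y. Kian. Stability and reconstruction of a nonlinearity in a parabolic equation from partial boundary data. Preprint, arXiv:2608.17888, 2026.
\bibitem{Co} J.-M. Coron. \emph{Control and Nonlinearity}. AMS, Providence, RI, 2007.
\bibitem{DR} P. DuChateau and W. Rundell. Unicity in an inverse problem for an unknown reaction term in a reaction-diffusion equation. \emph{J. Differ. Equations}, 59:155--164, 1985.
\bibitem{EEK} H. Egger, H. W. Engl, and M. V. Klibanov. Global uniqueness and H\"older stability for recovering a nonlinear source term in a parabolic equation. \emph{Inverse Problems}, 21:271--290, 2005.
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, and L. Vega. Decay at infinity of caloric functions within characteristic hyperplanes. \emph{Math. Res. Lett.}, 13:441--453, 2006.
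\bibitem{ESS} L. Escauriaza, G. Seregin, and V. \v Sver\'ak. Backward uniqueness for parabolic equations. \emph{Arch. Ration. Mech. Anal.}, 169:147--157, 2003.
\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov. \emph{Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{Ik} M. Ikehata. An inverse source problem for the heat equation and the enclosure method. \emph{Inverse Problems}, 23:183--202, 2007.
\bibitem{Is} V. Isakov. On uniqueness in inverse problems for semilinear parabolic equations. \emph{Arch. Ration. Mech. Anal.}, 124:1--12, 1993.
\bibitem{KLL} Y. Kian, T. Liimatainen, and Y.-H. Lin. On determining and breaking the gauge class in inverse problems for reaction-diffusion equations. \emph{Forum Math. Sigma}, 12:e25, 2024.
\bibitem{KLWZ} Y. Kian, H. Liu, L.-L. Wang, and G.-H. Zheng. Determination and reconstruction of a semilinear term from point measurements. Preprint, arXiv:2411.09922, 2024.
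\bibitem{KU} Y. Kian and G. Uhlmann. Recovery of nonlinear terms for reaction diffusion equations from boundary measurements. \emph{Arch. Ration. Mech. Anal.}, 247:6, 2023.
\bibitem{Kl} M. V. Klibanov. Global uniqueness of a multidimensional inverse problem for a nonlinear parabolic equation by a Carleman estimate. \emph{Inverse Problems}, 20:1003--1032, 2004.
\bibitem{KRS} H. Koch, A. R\"uland, and M. Salo. On instability mechanisms for inverse problems. \emph{Ars Inveniendi Analytica}, Paper No. 7, 2021.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. AMS, Providence, RI, 1968.
\bibitem{Ma} N. Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems}, 17:1435--1444, 2001.
\bibitem{PR} M. Pilant and W. Rundell. An inverse problem for a nonlinear parabolic equation. \emph{Commun. Partial Differ. Equations}, 11:445--457, 1986.
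\bibitem{PR2} M. Pilant and W. Rundell. Fixed point methods for a nonlinear parabolic inverse coefficient problem. \emph{Commun. Partial Differ. Equations}, 13:469--493, 1988.
\bibitem{Va} S. R. S. Varadhan. Diffusion processes in a small time interval. \emph{Comm. Pure Appl. Math.}, 20:659--685, 1967.
\end{thebibliography}
\end{document}
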